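\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\wk}{\rightharpoonup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{A short existence proof for stationary solutions\\ to the Keller--Segel system}
\author{Claude}
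\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Battaglia's theorem on the existence of non-constant solutions to
\[
-\Delta u+\beta u=\rho\left(\frac{e^u}{\int_\Om e^u}-\frac1{|\Om|}\right)\ \text{ in }\Om,
\qquad \partial_\nu u=0\ \text{ on }\partial\Om,
\]
on a smooth bounded planar domain, with $\beta$ of either sign. Spaces of barycenters and their homology are replaced by explicit maps into a Euclidean space, whose degrees are found by a linear homotopy. The Palais--Smale condition is restored by dividing the energy by a function of the norm, so that classical Morse theory applies.
\end{abstract}

\section{Introduction}

This note concerns the Neumann problem
\begin{equation}\label{P}\tag{$P_{\beta,\rho}$}
\begin{cases}
-\Delta u+\beta u=\rho\left(\dfrac{e^u}{\int_\Om e^u}-\dfrac1{|\Om|}\right)&\text{in }\Om,\\[2mm]
\partial_\nu u=0&\text{on }\partial\Om,
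\end{cases}
\end{equation}
where $\Om\subset\R^2$ is a smooth bounded domain, $\beta\in\R$ and $\rho>0$. Its solutions describe steady states of the chemotaxis model of Keller and Segel \cite{KS}.

For $\beta>0$, non-constant solutions were studied by Senba and Suzuki \cite{SS} and by Wang and Wei \cite{WW}. Battaglia \cite{B} proved a general existence theorem with no restriction on the sign of $\beta$, and our aim is to simplify its proof. For $\beta=0$, on surfaces with boundary, later works give existence by min-max \cite{LSY}, the Leray--Schauder degree \cite{AHW}, and the homotopy type and homology of low sublevels \cite{AHWZ,AK}. They rely on barycenter spaces or on refined blow-up analysis. The degree alone does not yield Battaglia's theorem: on an annulus with $\beta=0$ it equals $1$, which the solution $u\equiv0$ accounts for whenever it is non-degenerate with even Morse index.

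We work in the space $H:=\{u\in H^1(\Om):\int_\Om u=0\}$, with norm $\|u\|:=\|\nabla u\|_{L^2(\Om)}$. The solutions of \eqref{P} in $H$ are the critical points of
\[
\cJ(u):=\frac12Q(u)-\rho\log\int_\Om e^u,\qquad Q(u):=\|u\|^2+\beta\int_\Om u^2 .
\]
Let $0<\lambda_1\le\lambda_2\le\dots$ be the Neumann eigenvalues of $-\Delta$ on $H$, with $L^2$-orthonormal eigenfunctions $\varphi_k$, and put $\lambda_0:=-\infty$. As in \cite{B}, we assume throughout that $\rho\notin4\pi\N$ and that neither $-\beta$ nor $\rho/|\Om|-\beta$ is one of the $\lambda_k$. Equivalently, there are integers $K,I,J\ge0$ such that
\begin{equation}\label{hyp}
4\pi K<\rho<4\pi(K+1),\qquad \lambda_I<-\beta<\lambda_{I+1},\qquad
\lambda_J<\frac\rho{|\Om|}-\beta<\lambda_{J+1}.
\end{equation}
The form $Q$ is then negative definite on the span of $\varphi_1,\dots,\varphi_I$ and positive definite on the kernel of
\[
\Pi:H\to\R^I,\qquad \Pi u:=\left(\int_\Om u\varphi_1,\dots,\int_\Om u\varphi_I\right).
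\]

Following Djadli and Malchiodi \cite{DM}, the proof in \cite{B} compares low sublevels of $\cJ$ with the join of a sphere and a space of barycenters in which interior points count twice. It needs two retraction theorems for this stratified space, the homology of the barycenters of $\partial\Om$, a Mayer--Vietoris argument, a covering lemma and a homotopy in the join. It also uses Lucia's deformation lemma \cite{L} in place of the Palais--Smale condition. Two constructions allow us to dispense with all of these.

The first is a map $\Psi_j:H\to\CC^K\times\R^I$ for each component of $\partial\Om$, made of $K$ moments of $e^u/\int_\Om e^u$ and of $\Pi u$. The moments treat a boundary point as one point of the curve $(z,\dots,z^K)$, $|z|=1$, and an interior point as a convex combination of two. This matches the factor $2$ between the boundary and interior Moser--Trudinger constants, so $\cJ$ is bounded below on $\Psi_j^{-1}(0)$. This set links with a sphere of test functions concentrated on the same boundary component.

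The second is the functional $\cJ(u)/w(\|u\|)$, where $w$ equals $1$ on a long interval and then decays quickly. An a priori bound for solutions implies in a few lines that it satisfies the Palais--Smale condition, and has no new critical points, in any prescribed bounded range of levels.

With these tools we prove the full statement of \cite[Theorem 1.1]{B}.

\begin{theorem}[Battaglia]\label{main}
Under assumption \eqref{hyp}, problem \eqref{P} has a non-constant solution in each of the following cases:
\begin{itemize}
\item[(i)] $\Om$ is simply connected and $2K+I\ne J$;
\item[(ii)] $\Om$ is not simply connected and $(K,I)\ne(0,J)$.
\end{itemize}
\end{theorem}

\begin{remark}
Several ideas are borrowed. Bartolucci and Malchiodi \cite{BaM} used trigonometric moments, and a Moser--Trudinger inequality improved by their vanishing, in a min-max scheme for singular Liouville equations; theirs is the closest method to ours. Projecting the density onto curves appears in \cite{BJMR}. Our lower bound combines the cutoffs of Chen and Li \cite{CL} with a compactness argument in the manner of Chang and Hang \cite{CH}. The bubbles and the use of $\Pi$ come from \cite{DM,B}. Exploiting nearby values of the parameters goes back to Struwe \cite{S} and Lucia \cite{L}; see \cite{Mz} for another way around the Palais--Smale condition. To our knowledge, the new points are the extension \eqref{F} of the moments to $\overline\Om$, the resulting linking with each boundary component, and Corollary \ref{PS}.
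\end{remark}

Besides linear elliptic estimates, conformal boundary coordinates and elementary degree theory, we quote two results. One is the basic theorem of Morse theory, stated as Lemma \ref{morse}. The other is the Moser--Trudinger inequality, in the forms due to Chang and Yang \cite{CY} and to Moser \cite{Mo}:
\begin{align}
\log\int_\Om e^u&\le\frac1{8\pi}\int_\Om|\nabla u|^2+\frac1{|\Om|}\int_\Om u+C&&\text{for }u\in H^1(\Om),\label{MT1}\\
\log\int_\Om e^u&\le\frac1{16\pi}\int_\Om|\nabla u|^2+C&&\text{for }u\in H^1_0(\Om).\label{MT2}
\end{align}
By \eqref{MT1} and Rellich's theorem, $\cJ$ is smooth and bounded on bounded sets, and $\nabla\cJ=\mathrm{Id}-T$ for a compact map $T$.

Section \ref{s:comp} contains the a priori bound and the modified functional. In Section \ref{s:sub} we construct the linking, and in Section \ref{s:proof} we deduce Theorem \ref{main}.

We write $\cJ^a:=\{u\in H:\cJ(u)\le a\}$, and likewise for other functionals. The probability measure $e^u\,dx/\int_\Om e^u$ on $\overline\Om$ is denoted by $\mu_u$. For $p\in\overline\Om$ and $S\subset\overline\Om$ we set
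\[
m(p):=\begin{cases}1&\text{if }p\in\partial\Om,\\2&\text{if }p\in\Om,\end{cases}
\qquad\qquad m(S):=\sum_{p\in S}m(p).
\]
Finally, $B_r$ is the disk of radius $r$ centered at $0$, and the value of $C$ may change at each occurrence.

\section{Compactness properties}\label{s:comp}

The goal of this section is the following a priori bound.

\begin{proposition}\label{bound}
There exist $\delta\in(0,1)$ and $R_0>0$ such that $\nabla\cJ(u)+su\ne0$ whenever $|s|\le\delta$ and $\|u\|\ge R_0$.
\end{proposition}

It will be used only through the next statement.

\begin{corollary}\label{PS}
Let $b>0$ and $R\ge\max\{R_0,2b/\delta\}$. There is a smooth functional $\cG$ on $H$, with the same sign as $\cJ$ and equal to $\cJ$ on $\{\|u\|\le R\}$, such that every sequence with $|\cG(u_n)|\le b$ and $\nabla\cG(u_n)\to0$ has a subsequence converging to a point of $\{\|u\|<R\}$.
\end{corollary}

\begin{proof}
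For $r\ge R$ consider the non-increasing function
\[
\theta(r):=\inf\{\|\nabla\cJ(u)+su\|:\ R\le\|u\|\le r,\ |s|\le\delta\}.
\]
Since $T$ is compact, a bounded sequence with $(1+s_n)u_n-T(u_n)\to0$ and $|s_n|\le\delta$ has a convergent subsequence. Hence $\theta>0$, by Proposition \ref{bound}. Choose a smooth non-increasing $w:[0,\infty)\to(0,1]$ with
\[
w=1\text{ on }[0,R],\qquad |w'|\le2,\qquad w(R+k)=\min\{1,\theta(R+k+1)\}\quad(k=1,2,\dots).
\]
Then $w\le\theta$ on $[R+1,\infty)$. The functional $\cG(u):=\cJ(u)/w(\|u\|)$ satisfies
\[
\nabla\cG(u)=\frac{\nabla\cJ(u)+su}{w(\|u\|)},\qquad\text{with }s=-\frac{\cG(u)\,w'(\|u\|)}{\|u\|}.
\]
If $\|u\|\ge R$ and $|\cG(u)|\le b$, then $|s|\le2b/R\le\delta$, so $\|\nabla\cG(u)\|\ge\min\{1,\theta(R+1)\}$. A sequence as in the statement therefore eventually lies in $\{\|u\|<R\}$, where $\nabla\cG=\mathrm{Id}-T$. Thus it has a convergent subsequence, and the same estimate shows that the limit has norm less than $R$.
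\end{proof}

Proposition \ref{bound} expresses the known quantization of blow-up masses \cite{SS,WW,B}. To keep the paper self-contained we derive it from a local lemma, whose proof combines the symmetrization method of Ohtsuka and Suzuki \cite{OS} with arguments of Brezis and Merle \cite{BrM}.

\begin{lemma}\label{local}
Let $B:=B_{1/2}$, let $a$ be a positive Lipschitz function on $\overline B$, and let $U_n\in C^1(\overline B)$ be weak solutions of
\[
-\Delta U_n=f_n+k_n\quad\text{in }B,\qquad f_n=c_n\,a\,e^{U_n},\qquad c_n\in(0,\infty).
\]
Suppose that $U_n$ and $k_n$ are bounded in $L^3(B)$, that $f_n$ is bounded in $L^1(B)$, and that $f_n$ converges weakly in $B$ to a measure which gives mass $\alpha$ to $\{0\}$. Then either $\alpha=0$ and $e^{U_n}$ is bounded in $L^2$ near $0$, or $\alpha=8\pi$ and $\int_Be^{U_n}\to\infty$.
\end{lemma}

\begin{proof}
Write
\begin{equation}\label{rep}
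U_n(x)=\frac1{2\pi}\int_B\log\frac1{|x-y|}\,f_n(y)\,dy+h_n(x),
\end{equation}
and note that the kernel is positive on $B\times B$. Both $h_n$ and $\Delta h_n=-k_n$ are bounded in $L^3(B)$, so $h_n$ is bounded in $W^{2,3}(B_{1/4})\subset C^1(\overline{B_{1/4}})$.

Fix $\eta\in C_c^\infty(B_1)$ equal to $1$ near $0$, and let $X_r(x):=\eta(x/r)\,x$ for $r<1/4$. We test the identity $\nabla f_n=f_n\nabla(U_n+\log a)$ against $X_r$, insert \eqref{rep} and symmetrize in $x,y$. This gives, uniformly in $n$,
\[
\int_Bf_n\dive X_r=\frac1{4\pi}\int_B\int_B\frac{(X_r(x)-X_r(y))\cdot(x-y)}{|x-y|^2}\,f_n(x)f_n(y)\,dx\,dy+O(r).
\]
The function $\frac12\dive X_r$ and the quotient on the right equal $1$ near the origin of $\R^2$ and of $\R^4$ respectively. They are bounded independently of $r$, and as $r\to0$ they tend to $0$ uniformly outside any neighborhood of the origin. So, letting first $n\to\infty$ and then $r\to0$, only the atom contributes and we find $2\alpha=\alpha^2/(4\pi)$. Hence $\alpha\in\{0,8\pi\}$.

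If $\alpha=8\pi$, then \eqref{rep} gives $\liminf_ne^{U_n(x)}\ge C^{-1}|x|^{-4}$ for $0<|x|<1/4$, and $\int_Be^{U_n}\to\infty$ by Fatou's lemma.

If $\alpha=0$, fix $r<1/8$ such that $\alpha_n:=\int_{B_{2r}}f_n\le\pi$ for large $n$. For $x\in B_r$, \eqref{rep} and Jensen's inequality give
\[
e^{2U_n(x)}\le C\exp\left(\int_{B_{2r}}\log\frac1{|x-y|}\,\frac{f_n(y)}{\alpha_n}\,dy\right)
\le C\int_{B_{2r}}\frac1{|x-y|}\,\frac{f_n(y)}{\alpha_n}\,dy,
\]
and the right-hand side is bounded in $L^1(B_r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Suppose that $\nabla\cJ(u_n)+s_nu_n=0$, with $s_n\to0$ and $\|u_n\|\to\infty$. Then $u_n$ is a smooth solution of $(P_{\beta_n,\rho_n})$, where $(\beta_n,\rho_n):=(\beta,\rho)/(1+s_n)$. We may assume that $\mu_{u_n}\wk\mu$ on $\overline\Om$. By \eqref{hyp}, for large $n$ the Neumann operators $(-\Delta+\beta_n)^{-1}$, acting on functions of zero mean, are uniformly bounded from $L^{3/2}$ to $W^{2,3/2}\subset L^\infty$. The right-hand side of the equation is bounded in $L^1$, so by duality $u_n$ is bounded in $L^3(\Om)$.

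Let $p\in\overline\Om$. If $p\in\Om$, put $\tau(x):=p+rx$ with $r$ small. If $p\in\partial\Om$, let $\tau$ be a smooth conformal chart from the closed upper half of $B$ onto a neighborhood of $p$ in $\overline\Om$, sending $0$ to $p$ and the diameter into $\partial\Om$. Set $U_n:=u_n\circ\tau$ and $a:=|\tau'|^2$. In the second case extend both evenly to $B$; the Neumann condition ensures that the equation holds across the diameter. Lemma \ref{local} applies, with
\[
c_n=\frac{\rho_n}{\int_\Om e^{u_n}},\qquad k_n=-a\left(\beta_nU_n+\frac{\rho_n}{|\Om|}\right),\qquad
\alpha=\frac{2\rho\,\mu(\{p\})}{m(p)}.
\]
Let $S$ be the set of atoms of $\mu$. We find that $\rho\,\mu(\{p\})=4\pi m(p)$ for $p\in S$, so that $S$ is finite, and that $e^{u_n}$ is bounded in $L^2$ near every point of $\overline\Om\setminus S$.

If $S$ is empty, then $e^{u_n}$ is bounded in $L^2(\Om)$. Since $\int_\Om e^{u_n}\ge|\Om|$ by Jensen's inequality, testing the equation with $u_n$ bounds $\|u_n\|$, a contradiction. If $S$ is not empty, the lemma gives $\int_\Om e^{u_n}\to\infty$. Then $\mu$ vanishes outside $S$ and $\rho=4\pi m(S)$, which contradicts \eqref{hyp}.
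\end{proof}

\section{Linking in the sublevels}\label{s:sub}

Let $N:=2K+I$ and identify $\R^N$ with $\CC^K\times\R^I$. Let $\Gamma_0,\dots,\Gamma_g$ be the components of $\partial\Om$, parametrized by diffeomorphisms $\gamma_i:\Sp^1\to\Gamma_i$, where $\Sp^1\subset\CC$. Thus $g=0$ exactly when $\Om$ is simply connected. We first describe a convex body $D\subset\R^N$. Then, for each boundary component, we map $D$ into $H$ and $H$ back into $\R^N$.

\subsection{The convex body $D$ and its boundary}

Let $V(z):=(z,z^2,\dots,z^K)$ for $z\in\Sp^1$, and define the compact convex sets
\[
\cC:=\left\{\int_{\Sp^1}V\,d\sigma:\ \sigma\text{ is a probability measure on }\Sp^1\right\},
\qquad D:=\cC\times\{\xi\in\R^I:|\xi|\le1\}.
\]
If $K=0$ or $I=0$, the corresponding factor of $D$ is a point and has empty boundary. The following facts go back to Carath\'eodory \cite{Ca}.

\begin{lemma}\label{car}
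Let $K\ge1$.
\begin{itemize}
\item[(a)] The origin is interior to $\cC$, and it is not a convex combination of $K$ points of $V(\Sp^1)$.
\item[(b)] Each $c\in\partial\cC$ equals $\int V\,d\sigma_c$ for a unique probability measure $\sigma_c$. This measure is supported on at most $K$ points, and $c\mapsto\sigma_c$ is weakly continuous.
\item[(c)] For each $c\in\partial\cC$ there is a real linear form $\ell_c$ on $\CC^K$, with norm bounded independently of $c$, such that $\ell_c(c)=1$ and $\ell_c\circ V=1$ on $\supp\sigma_c$.
\end{itemize}
\end{lemma}

\begin{proof}
Every small $c\in\CC^K$ belongs to $\cC$: take $\sigma$ with density $1+2\operatorname{Re}\sum_kc_k\bar z^k$ with respect to normalized arc length. If $\sigma$ were supported in $\{z_1,\dots,z_K\}$ with $\int V\,d\sigma=0$, the polynomial $P(z)=\prod_k(1-z/z_k)$ would satisfy $0=\int P\,d\sigma=P(0)=1$. This proves (a).

For $c\in\partial\cC$, a supporting hyperplane gives $\ell_c$ with $\ell_c\le1=\ell_c(c)$ on $\cC$. Its norm is bounded because $\cC$ contains a ball around $0$. Now $1-\ell_c\circ V$ is a non-negative trigonometric polynomial of degree at most $K$ and mean $1$. All its zeros are multiple, so there are at most $K$ of them. Any $\sigma$ representing $c$ satisfies $\int(1-\ell_c\circ V)\,d\sigma=0$, hence is supported on these zeros. The values of $V$ there are linearly independent (Vandermonde), so $\sigma$ is unique. Continuity follows from uniqueness and the weak compactness of probability measures.
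\end{proof}

\subsection{The maps $\Phi_i:(D,\partial D)\to(H,\cJ^{-L})$}

Fix $i\in\{0,\dots,g\}$. For $\e\in(0,1)$ and $c\in\partial\cC$ set
\[
W_c(x):=\log\int_{\Sp^1}\frac{d\sigma_c(z)}{(\e^2+|x-\gamma_i(z)|^2)^2},\qquad
\phi_c:=W_c-\frac1{|\Om|}\int_\Om W_c-\sum_{k=1}^I\left(\int_\Om W_c\varphi_k\right)\varphi_k .
\]
By Lemma \ref{car}(b), $c\mapsto\phi_c$ is continuous from $\partial\cC$ to $\ker\Pi\subset H$. Given $M>0$, we define a continuous map $\Phi_i:D\to H$ by
\[
\Phi_i(tc,\xi):=t\phi_c+M\sum_{k=1}^I\xi_k\varphi_k\qquad(0\le t\le1,\ c\in\partial\cC,\ |\xi|\le1),
\]
where the term $t\phi_c$ is omitted if $K=0$.

\begin{proposition}\label{phi}
Let $L>0$. For every sufficiently small $\e$, and then every sufficiently large $M$, we have $\Phi_i(\partial D)\subset\cJ^{-L}$.
\end{proposition}

All the estimates we need on the test functions are in the next lemma.

\begin{lemma}\label{bubble}
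Let $K\ge1$ and let $d_c$ be the distance from the set $S_c:=\gamma_i(\supp\sigma_c)$. Then, with $C$ independent of $c$ and $\e$,
\[
\cJ(\phi_c)\le-2(\rho-4\pi K)\log\frac1\e+C,\qquad\qquad\int_\Om d_c\,d\mu_{\phi_c}\le C\e .
\]
\end{lemma}

\begin{proof}
The set $S_c$ has at most $K$ points and $-C\le W_c\le-2\log(\e^2+d_c^2)$. Hence $W_c$ is bounded in $L^2(\Om)$, and therefore $|\phi_c-W_c|\le C$. Moreover $\|\phi_c\|\le\|\nabla W_c\|_{L^2}$ by orthogonality. A circle of radius $r$ centered on $\partial\Om$ meets $\Om$ in a set of length at most $\pi r+Cr^2$, so
\[
\int_\Om|\nabla W_c|^2\le\int_\Om\max_{y\in S_c}\frac{16}{\e^2+|x-y|^2}\,dx
\le16K\int_0^{\operatorname{diam}\Om}\frac{\pi r+Cr^2}{\e^2+r^2}\,dr\le16\pi K\log\frac1\e+C.
\]
Both claims now follow from
\[
\int_\Om e^{W_c}\ge\min_{y\in\partial\Om}\int_\Om\frac{dx}{(\e^2+|x-y|^2)^2}\ge\frac1{C\e^2},\qquad
\int_\Om d_c\,e^{W_c}\le K\int_{\R^2}\frac{dx}{(\e^2+|x|^2)^{3/2}}=\frac{2\pi K}\e.\qedhere
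\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{phi}]
The functions $\varphi_1,\dots,\varphi_I$ are bounded and $Q$-orthogonal to $\ker\Pi$, and $Q$ is negative definite on their span. So there are $\kappa,C>0$, independent of $\e$ and $M$, such that
\[
\cJ(\Phi_i(tc,\xi))\le\cJ(t\phi_c)-\kappa M^2|\xi|^2+CM|\xi|.
\]
On $\partial D$ we have $t=1$ or $|\xi|=1$. If $t=1$, the right-hand side is at most $\cJ(\phi_c)+C^2/(4\kappa)$, which is below $-L$ for small $\e$ by Lemma \ref{bubble}. Once $\e$ is fixed, $\cJ(t\phi_c)$ is bounded, so for large $M$ the right-hand side is also below $-L$ when $|\xi|=1$.
\end{proof}

\subsection{The maps $\Psi_j:(H,\cJ^{-L})\to(\R^N,\R^N\setminus\{0\})$}

For $j\in\{0,\dots,g\}$, extend $\gamma_j^{-1}$ to a smooth $\Sp^1$-valued map $q_j$ on a collar of $\Gamma_j$ which does not meet the other boundary components. Let $\chi_j:\overline\Om\to[0,1]$ be smooth, supported in this collar and equal to $1$ on $\Gamma_j$. We define
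\begin{equation}\label{F}
F_j:=\chi_j\,(V\circ q_j)+(1-\chi_j)\,V(1),\qquad\qquad
\Psi_j(u):=\left(\int_\Om F_j\,d\mu_u,\ \Pi u\right).
\end{equation}
The map $F_j:\overline\Om\to\CC^K$ is Lipschitz and $\Psi_j:H\to\R^N$ is continuous. We have $F_j\circ\gamma_j=V$, while $F_j=V(1)$ on $\Gamma_i$ for $i\ne j$. In particular,
\begin{equation}\label{key}
F_j(p)\text{ is a convex combination of }m(p)\text{ points of }V(\Sp^1),\quad\text{for every }p\in\overline\Om.
\end{equation}

Recall that the degree of a map $(D,\partial D)\to(\R^N,\R^N\setminus\{0\})$ is the integer by which it acts on the $N$-th homology groups, the inclusion having degree $1$. This also makes sense for $N=0$.

\begin{proposition}\label{psi}
For all $i,j\in\{0,\dots,g\}$ the following hold.
\begin{itemize}
\item[(a)] The set $\Psi_j^{-1}(0)\cap\cJ^0$ is bounded in $H$.
\item[(b)] For small $\e$ and any $M>0$, the map $\Psi_i\circ\Phi_i$ has no zero on $\partial D$ and has degree $1$. If $K\ge1$ and $j\ne i$, then $\Psi_j\circ\Phi_i$ has no zero on $\partial D$ and has degree $0$.
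\end{itemize}
\end{proposition}

\begin{proof}
(a) Suppose that $\Psi_j(u_n)=0$, $\cJ(u_n)\le0$ and $t_n:=\|u_n\|\to\infty$. Along a subsequence, $\mu_{u_n}\wk\mu$ on $\overline\Om$, and $v_n:=u_n/t_n$ converges to some $v$ weakly in $H$ and strongly in $L^2$. Then $\Pi v=0$ and $\int F_j\,d\mu=0$. By \eqref{key} and Lemma \ref{car}(a), there is a finite set $S\subset\supp\mu$ with $m(S)\ge K+1$; for $K=0$ this is obvious.

Choose smooth cutoffs $0\le\eta_p\le1$, for $p\in S$, with disjoint supports, such that $\eta_p=1$ near $p$, and $\supp\eta_p\subset\Om$ if $p\in\Om$. Since $p\in\supp\mu$, the mass $\mu_{u_n}(\{\eta_p=1\})$ stays away from $0$. For any fixed $\zeta\in C^\infty(\overline\Om)$ we therefore have
\[
\log\int_\Om e^{u_n}\le\log\int_\Om e^{t_n\eta_p(v_n-\zeta)}+t_n\|\zeta\|_{L^\infty}+C
\le\frac{t_n^2}{8\pi m(p)}\int_\Om|\nabla(\eta_p(v_n-\zeta))|^2+O(t_n),
\]
by \eqref{MT1} if $p\in\partial\Om$ and by \eqref{MT2} if $p\in\Om$. On the other hand, $\cJ(u_n)\le0$ means that the left-hand side is at least $t_n^2Q(v_n)/(2\rho)$. We multiply by $m(p)/t_n^2$ and sum over $S$. Then we let $n\to\infty$, and afterwards $\zeta\to v$ in $H^1(\Om)$. With $\eta:=\sum_p\eta_p$, this gives
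\[
\lim_nQ(v_n)\le\frac\rho{4\pi m(S)}\limsup_n\int_\Om|\nabla(\eta(v_n-v))|^2
\le\frac\rho{4\pi(K+1)}\left(1-\|v\|^2\right).
\]
The last step uses $0\le\eta\le1$, the convergence $v_n\to v$ in $L^2$, and $\|v_n-v\|^2\to1-\|v\|^2$. Since $Q(v_n)\to1-\|v\|^2+Q(v)$, we obtain
\[
\left(1-\frac\rho{4\pi(K+1)}\right)\left(1-\|v\|^2\right)+Q(v)\le0.
\]
By \eqref{hyp} and $\Pi v=0$, both terms are non-negative. The first is positive if $v=0$ and the second is positive if $v\ne0$, a contradiction.

(b) Join $\Psi_j\circ\Phi_i$ by a linear homotopy to the map $(c,\xi)\mapsto(c,\xi)$ if $j=i$, and to the map $(c,\xi)\mapsto(V(1),\xi)$ if $j\ne i$ and $K\ge1$. The former has degree $1$. The latter never vanishes on $D$, so it has degree $0$. It remains to check that the homotopy has no zero on $\partial D$.

The second component of the homotopy is a positive multiple of $\xi$. So a zero on $\partial D$ must have $\xi=0$ and $c\in\partial\cC$, and then $\Phi_i(c,0)=\phi_c$. On $S_c$ we have $\ell_c\circ F_i=1$, by Lemma \ref{car}(c), and $F_j=V(1)$ for $j\ne i$. As these functions are uniformly Lipschitz, Lemma \ref{bubble} gives
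\[
\ell_c\left(\int_\Om F_i\,d\mu_{\phi_c}\right)\ge1-C\e,\qquad\qquad
\left|\int_\Om F_j\,d\mu_{\phi_c}-V(1)\right|\le C\e\quad(j\ne i).
\]
Since $\ell_c(c)=1$ and $V(1)\ne0$, for small $\e$ the first component of the homotopy does not vanish in either case.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We use Morse theory in the following classical form; see \cite{P} or \cite[Chapter I]{Ch}.

\begin{lemma}\label{morse}
Let $\cG$ be a smooth functional on a Hilbert space which satisfies the Palais--Smale condition at every level in $[a,b]$. Suppose that $\cG^{-1}([a,b])$ contains exactly one critical point, which is non-degenerate, has finite index $J$ and lies at a level in $(a,b)$. Then $H_q(\cG^b,\cG^a)$ is $\Z$ for $q=J$ and $0$ otherwise.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $0$ is the only critical point of $\cJ$ in $H$. Since
\[
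\cJ''(0)[v,v]=\|v\|^2+\left(\beta-\frac\rho{|\Om|}\right)\int_\Om v^2,
\]
by \eqref{hyp} it is non-degenerate and has index $J$.

By Proposition \ref{psi}(a), the set $Z:=\bigcup_j\Psi_j^{-1}(0)\cap\cJ^0$ is bounded. Fix $L>|\cJ(0)|$ such that $\cJ>-L$ on $Z$. Next fix $\e$ and $M$ so that Propositions \ref{phi} and \ref{psi}(b) hold for all $i,j$, and take $b\ge L$ such that $\cJ\le b$ on the compact set $Y:=\bigcup_i\Phi_i(D)$. Finally, let $\cG$ be given by Corollary \ref{PS}, with $b+1$ in place of $b$ and with $R$ so large that $Y\cup Z\subset\{\|u\|\le R\}$. Then Lemma \ref{morse} applies to $\cG$ on $[-L,b]$, the only critical point being $0$.

No $\Psi_j$ vanishes on $\cG^{-L}$. Indeed, $\cG$ and $\cJ$ have the same sign, so such a zero would lie in $Z$, where $\cG=\cJ>-L$. Since $\cG=\cJ$ on $Y$ too, we have maps of pairs
\[
(D,\partial D)\xrightarrow{\ \Phi_i\ }(\cG^b,\cG^{-L})\xrightarrow{\ \Psi_j\ }(\R^N,\R^N\setminus\{0\}).
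\]
Thus the matrix $\big(\deg(\Psi_j\circ\Phi_i)\big)_{i,j}$, seen as an endomorphism of $\Z^{g+1}$, factors through $H_N(\cG^b,\cG^{-L})$. By Proposition \ref{psi}(b) this matrix is non-zero, and it is the identity if $K\ge1$. Lemma \ref{morse} now forces
\[
J=N=2K+I\qquad\text{and}\qquad(K=0\ \text{ or }\ g=0).
\]
This is false in case (i). In case (ii) we have $g\ge1$, so it gives $(K,I)=(0,J)$, which is excluded. Hence $\cJ$ has a critical point in $H\setminus\{0\}$, and this is a non-constant solution of \eqref{P}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AHW} M. Ahmedou, Z. Hu and H. Wang. A degree-counting formula for a Keller--Segel equation on a surface with boundary. \emph{Commun. Contemp. Math.}, Paper No.~2650039, 2026. arXiv:2506.12783.

\bibitem{AHWZ} M. Ahmedou, Z. Hu, H. Wang and L. Zhang. Morse theory and topological degree for resonant mean field equations on Riemann surfaces with boundary. arXiv:2610.41760.

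\bibitem{AK} M. Ahmedou and S. Kallel. Boundary-weighted barycenter spaces. arXiv:2608.22040.

\bibitem{BaM} D. Bartolucci and A. Malchiodi. An improved geometric inequality via vanishing moments, with applications to singular Liouville equations. \emph{Comm. Math. Phys.}, 322:415--452, 2013. arXiv:1206.0225.

\bibitem{B} L. Battaglia. A general existence result for stationary solutions to the Keller--Segel system. \emph{Discrete Contin. Dyn. Syst.}, 39:905--926, 2019. arXiv:1802.02551.

\bibitem{BJMR} L. Battaglia, A. Jevnikar, A. Malchiodi and D. Ruiz. A general existence result for the Toda system on compact surfaces. \emph{Adv. Math.}, 285:937--979, 2015.

\bibitem{BrM} H. Brezis and F. Merle. Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. \emph{Comm. Partial Differential Equations}, 16:1223--1253, 1991.

\bibitem{Ca} C. Carath\'eodory. \"Uber den Variabilit\"atsbereich der Fourier'schen Konstanten von positiven harmonischen Funktionen. \emph{Rend. Circ. Mat. Palermo}, 32:193--217, 1911.

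\bibitem{Ch} K.-C. Chang. \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}. Birkh\"auser, Boston, 1993.

\bibitem{CH} S.-Y. A. Chang and F. Hang. Improved Moser--Trudinger--Onofri inequality under constraints. \emph{Comm. Pure Appl. Math.}, 75:197--220, 2022. arXiv:1909.00431.

\bibitem{CY} S.-Y. A. Chang and P. C. Yang. Conformal deformation of metrics on $S^2$. \emph{J. Differential Geom.}, 27:259--296, 1988.

\bibitem{CL} W. Chen and C. Li. Prescribing Gaussian curvatures on surfaces with conical singularities. \emph{J. Geom. Anal.}, 1:359--372, 1991.

\bibitem{DM} Z. Djadli and A. Malchiodi. Existence of conformal metrics with constant $Q$-curvature. \emph{Ann. of Math.}, 168:813--858, 2008.

\bibitem{KS} E. F. Keller and L. A. Segel. Initiation of slime mold aggregation viewed as an instability. \emph{J. Theoret. Biol.}, 26:399--415, 1970.

\bibitem{LSY} J. Li, L. Sun and Y. Yang. Boundary value problem for the mean field equation on a compact Riemann surface. arXiv:2201.01544.

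\bibitem{L} M. Lucia. A deformation lemma with an application to a mean field equation. \emph{Topol. Methods Nonlinear Anal.}, 30:113--138, 2007.

\bibitem{Mz} F. Malizia. Compactness of Palais--Smale sequences with controlled Morse index for a Liouville type functional. arXiv:2409.06515.

\bibitem{Mo} J. Moser. A sharp form of an inequality by N. Trudinger. \emph{Indiana Univ. Math. J.}, 20:1077--1092, 1971.

\bibitem{OS} H. Ohtsuka and T. Suzuki. Palais--Smale sequence relative to the Trudinger--Moser inequality. \emph{Calc. Var. Partial Differential Equations}, 17:235--255, 2003.

\bibitem{P} R. S. Palais. Morse theory on Hilbert manifolds. \emph{Topology}, 2:299--340, 1963.

\bibitem{SS} T. Senba and T. Suzuki. Some structures of the solution set for a stationary system of chemotaxis. \emph{Adv. Math. Sci. Appl.}, 10:191--224, 2000.

\bibitem{S} M. Struwe. The existence of surfaces of constant mean curvature with free boundaries. \emph{Acta Math.}, 160:19--64, 1988.

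\bibitem{WW} G. Wang and J. Wei. Steady state solutions of a reaction-diffusion system modeling chemotaxis. \emph{Math. Nachr.}, 233/234:221--236, 2002.

\end{thebibliography}

\end{document}
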